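\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,combelow,tikz,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CI}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\CW}{\mathcal W}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rc}{\check R}
\newcommand{\rr}{\mathsf r}
\newcommand{\ts}{\mathsf t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title{Shuffle algebras, lattice paths and elliptic $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

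\begin{document}

\begin{abstract}
We compute the partition function on a cone for elliptic lattice models of type $A$: the eight-vertex and Belavin models, the face models of type $\mathfrak{gl}_{n|m}$, and the models which interpolate between them. These partition functions commute in an elliptic matrix shuffle algebra, and their generating function is a product of explicit elliptic analogues of the shuffle exponential. The formula of Garbali and Negu\cb{t} follows as a trigonometric limit, without the conjecture on which it rested in the super case.
\end{abstract}

\maketitle

\section{Introduction}

Commuting families in shuffle algebras go back to Feigin and Odesskii \cite{FO}, and in the trigonometric case they are closely tied to Macdonald operators \cite{FHHSY}. Garbali and Zinn-Justin \cite{GZJ} found that trigonometric families of this kind arise as partition functions of coloured lattice paths. Garbali and Gunna \cite{GG} placed the lattice on a cone and summed the resulting partition functions into a shuffle exponential.

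Garbali and Negu\cb{t} \cite{GN} then allowed paths to end on the base of the cone. The partition function becomes an element of the matrix shuffle algebra of \cite{N}, and \cite[Theorem 1]{GN} gives a shuffle exponential formula for the trigonometric $R$-matrix of $\mathfrak{gl}_{n|m}$. Their proof goes through quantum toroidal algebras. It is complete for $m=0$, and for $m>0$ it depends on a conjectural isomorphism \cite[Conjecture 1]{GN}. (For the scalar-valued shuffle realization of quantum toroidal superalgebras see \cite{NT}.)

In this paper we solve the same problem for elliptic weights, of both vertex and face type. In \cite{GN} a shuffle element is identified by its asymptotics as the spectral parameters move apart. On an elliptic curve there are no such asymptotics, and we use the dependence on dynamical parameters instead.

\subsection{Elliptic conic partition function}\label{sub:intro Z}
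Let $\Lambda=\BZ+\tau\BZ$ with $\operatorname{Im}\tau>0$, and let $\theta$ be the odd Jacobi theta function with zero set $\Lambda$, normalized by $\theta'(0)=1$. We write $\e(x)=e^{2\pi\sqrt{-1}x}$ and:
\[
\phi(x,y)=\frac{\theta(x+y)}{\theta(x)\theta(y)},\qquad
b(x)=\frac{\theta(x+\hbar)}{\theta(x)},\qquad f(x)=b(x)b(-x).
\]
Fix $\ell\geq1$ and $W=\BC^\ell$. Choose $\mathsf g,\mathsf h\in GL(W)$ with $\mathsf g^\ell=\mathsf h^\ell=1$ and $\mathsf{gh}=\zeta\mathsf{hg}$, where $\zeta$ is any primitive $\ell$-th root of unity. Put $T_\nu=\mathsf g^{\nu_1}\mathsf h^{\nu_2}$ and:
\begin{equation}\label{eq:r}
\rr(z,c)=\frac1\ell\sum_{\nu\in(\BZ/\ell)^2}\e\Big(\frac{\nu_2c}{\ell}\Big)\,
\phi\Big(c,\frac{z+\nu_1+\nu_2\tau}{\ell}\Big)\,T_\nu\otimes T_\nu^{-1}.
\end{equation}

The colours are the elements of $\CI=\{1,\dots,n+m\}$. Each colour has a dynamical parameter $\lambda_i$ and a sign $\epsilon_i$, with $n$ signs equal to $1$ and $m$ equal to $-1$, in any order. Let $V=\BC^{n+m}\otimes W$, so that $V^{\otimes N}$ is the direct sum of the spaces $\ket\alpha\otimes W^{\otimes N}$ over $\alpha\in\CI^N$. The \emph{content} of the $p$-th position of $\alpha$ is:
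\begin{equation}\label{eq:content}
c_p=\lambda_{\alpha_p}+\epsilon_{\alpha_p}\hbar\Big(\tfrac12+\#\{p'>p:\alpha_{p'}=\alpha_p\}\Big).
\end{equation}
The Boltzmann weights are given by the operators:
\begin{multline}\label{eq:R}
\Rc_p(z;\lambda)\,\ket\alpha\otimes\xi=\theta(\hbar)\,\ket\alpha\otimes\rr_{p,p+1}(z,c_p-c_{p+1})\xi\\
+\delta_{\alpha_p\neq\alpha_{p+1}}\,b(c_p-c_{p+1})\,\ket{s_p\alpha}\otimes P_p\xi,
\end{multline}
where $s_p$ and $P_p$ exchange the positions $p$ and $p+1$ in $\alpha$ and in $W^{\otimes N}$. This family contains:
\begin{itemize}
\item for $(n,m)=(1,0)$, Belavin's vertex model \cite{Bel}, which for $\ell=2$ is Baxter's eight-vertex model \cite{Bax};
\item for $\ell=1$, the face models of type $\mathfrak{gl}_n$ \cite{JMO,Fel} and $\mathfrak{gl}_{n|m}$ \cite{O};
\item for $m=0$, the intermediate $R$-matrices of \cite{LOSZ}, in the form given in \cite{SZ}.
\end{itemize}

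As in \cite{GN}, the cone is obtained from an $N\times N$ square lattice by gluing two adjacent sides. We call the glued side the \emph{seam}. A spectral parameter changes by $\eta$ across the seam. For $\mu\in\BZ_{\geq0}^{\CI}$ with $|\mu|=N$, let $\one_\mu\in\operatorname{End}(V^{\otimes N})$ be the projector onto the $\alpha$ in which each colour $i$ occurs $\mu_i$ times. Put $\lambda^\mu_i=\lambda_i-\epsilon_i\mu_i\hbar$. The conic partition functions and their generating function are:
\begin{gather}\label{eq:Z}
Z_\mu=\Tr_{N+1\dots2N}\Big[\prod_{j=1}^N\prod_{i=1}^N\Rc_{N+j-i}(z_{N-i+1}-z_j-\eta;\lambda^\mu)\cdot(1\otimes\one_\mu)\Big],\\
Z(v)=\sum_\mu v^{|\mu|}u_1^{\mu_1}\cdots u_{n+m}^{\mu_{n+m}}Z_\mu. \notag
\end{gather}
The indices in the products increase from left to right. In the language of face models, $\lambda^\mu$ is the height at the tip of the cone, and $\lambda$ is the height where the seam meets the base.

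We assume that $1,\tau,\hbar,\eta,\lambda_1,\dots,\lambda_{n+m}$ are linearly independent over $\mathbb Q$. Our identities are meromorphic in these parameters, so they extend to all values at which both sides are defined. Let $*$ be the shuffle product \eqref{eq:shuffle} built from \eqref{eq:R}, and let $H_r^{(i)}=(E_{ii}\otimes1_W)^{\otimes r}$.

\begin{thm}\label{thm:main}
For all $n,m,\ell$ and every order of the signs, the elements $Z_\mu$ and $H^{(i)}_r$ commute with each other under $*$. We have:
\begin{equation}\label{eq:main1}
Z(v)=Z^{(1)}(u_1v)*\dots*Z^{(n+m)}(u_{n+m}v),
\end{equation}
where:
\begin{multline}\label{eq:main2}
Z^{(j)}(v)=1+\sum_{d\geq1}\ \sum_{\substack{i_1,\dots,i_d\in\CI\\ r_1,\dots,r_d\geq1}}(-\epsilon_jv)^{k_1}
\prod_{s=1}^d\theta(\epsilon_jr_s\hbar)\,\phi\Big(a^-_{s-1}-a^+_s,\frac{k_s\eta}{\ell}\Big)\\
\times H^{(i_1)}_{r_1}*\dots*H^{(i_d)}_{r_d}.
\end{multline}
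Here $k_s=r_s+\dots+r_d$, $a_0^-=\lambda_j$, and $a_s^\pm=\lambda_{i_s}+\frac12(\epsilon_{i_s}\pm\epsilon_j)r_s\hbar$ for $s\geq1$.
\end{thm}

Formula \eqref{eq:main2} should be compared with the following identity for commuting variables:
\[
\exp\Big(\sum_{r\geq1}\frac{A_r}{r}\Big)=1+\sum_{d\geq1}\ \sum_{r_1,\dots,r_d\geq1}\frac{A_{r_1}\cdots A_{r_d}}{k_1\cdots k_d}.
\]
Thus $Z^{(j)}(v)$ is a shuffle exponential in which each $1/k_s$ has become a Kronecker function $\phi$.

\subsection{Vertex models and the trigonometric limit}
Let $(n,m)=(1,0)$. Then $a^-_{s-1}-a^+_s=-r_s\hbar$, and splitting off the factor $s=1$ in \eqref{eq:main2} gives a bilinear relation.

\begin{cor}\label{cor:vertex}
Let $Z_N$ be the conic partition function of Belavin's $\ell$-state model, and let $H_r$ be the identity of $W^{\otimes r}$. The $Z_N$ commute, and they are determined by $Z_0=1$ and:
\begin{equation}\label{eq:wronski}
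\sum_{r=0}^N(-1)^r\,\theta\Big(\frac{N\eta}{\ell}-r\hbar\Big)\,H_r*Z_{N-r}=0,\qquad N\geq1.
\end{equation}
\end{cor}

For $\ell=1$ all terms of \eqref{eq:wronski} are scalars. It is then a case of the theta function identity \cite[Lemma 2.3]{NS} behind the Wronski relation of Noumi and Sano, and \eqref{eq:main2} is the counterpart of \cite[Proposition 1.4]{NS}. This scalar case is the closest earlier elliptic result that we know. The commutativity of the $H^{(i)}_r$ alone is the shuffle form of the commutativity of spin Ruijsenaars operators, for which see \cite{MZ} (Belavin's matrix) and \cite{KL} (Felder's matrix). The point of Theorem \ref{thm:main} is the evaluation of the partition functions.

Now take $\ell=1$, let $\operatorname{Im}\tau\to\infty$, and then let $\e(\lambda_i-\lambda_j)\to\infty$ for $i<j$. Put $t^{1/2}=\e(\hbar/2)$ and $q=\e(\eta)$, and use multiplicative spectral parameters. Up to a diagonal conjugation, \eqref{eq:R} becomes the matrix of \cite{GN}:
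\begin{equation}\label{eq:Rtrig}
\Rc(z)\ket{ii}=\epsilon_i\frac{t^{-\epsilon_i/2}-zt^{\epsilon_i/2}}{1-z}\ket{ii},\qquad
\Rc(z)\ket{ij}=\ket{ji}+\frac{\kappa z^{\delta_{i<j}}}{1-z}\ket{ij}\quad(i\neq j),
\end{equation}
where $\kappa=t^{-1/2}-t^{1/2}$. The series $Z(v)$ and the product $*$ become those of \cite{GN}. In this limit we recover all of \cite[Theorem 1]{GN}, with no conjecture assumed.

\begin{thm}\label{thm:trig}
For the weights \eqref{eq:Rtrig}, all $n,m$ and every order of the signs, we have:
\begin{equation}\label{eq:Zexp}
Z(v)=\exp_*\Big(\sum_{k\geq1}\frac{v^k}{k}\sum_{i=1}^{n+m}\big(y_{i+1}^k-t^{\epsilon_ik}y_i^k\big)S_k^{(i)}\Big),
\end{equation}
where $y_i=\epsilon_it^{-\epsilon_i/2}u_i$ and $y_{n+m+1}=qy_1$. The $S^{(i)}_k$ commute and are determined by:
\begin{equation}\label{eq:Srec}
(z_1+\dots+z_k)S^{(i)}_k=\big[S^{(i)}_{k-1},z_1S^{(i)}_1\big],\qquad
S^{(i)}_1=\frac{-1}{1-q}\sum_{j\in\CI}q^{\delta_{j>i}}E_{jj}.
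\end{equation}
\end{thm}

We do not prove \cite[Conjecture 1]{GN} itself. We also do not treat restricted face models, where $\lambda$ is specialized and some weights \eqref{eq:R} are singular.

\subsection{Labelled paths}
The proof of Theorem \ref{thm:main} takes place in a model in which all paths are distinguishable and each has its own free content. The weights \eqref{eq:R} reappear when the contents form arithmetic progressions with step $\pm\hbar$, as in Young's seminormal form. We let the paths on the seam form one progression, with starting point $a$, and regard the partition function as a function of $a$. It is quasi-periodic, and all its poles cancel except those which come from the first path on the seam. The residues at these poles are shuffle products involving a smaller cone, and this determines the function.

Several tools are borrowed. For $\ell=1$ the labelled model is the $R$-operator of Shibukawa and Ueno \cite{SU}, which Komori and Hikami \cite{KH} used to construct commuting difference operators. The cancellation of poles uses residue conditions of the kind introduced in \cite{GKV}. The map $\Psi$, and the idea of proving its multiplicativity by completing a square, are adapted from \cite[Section 3]{GN}.

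\subsection{Overview of the paper}
Section \ref{sec:shuffle} sets up the labelled model and the shuffle product. Section \ref{sec:Psi} studies the products, periods and poles of partition functions. Theorem \ref{thm:main} is proved in Section \ref{sec:comm} and Theorem \ref{thm:trig} in Section \ref{sec:trig}. Two direct computations are placed in the appendices.

\section{The elliptic matrix shuffle algebra}\label{sec:shuffle}

\subsection{The $R$-matrix}
The functions $\phi(x,y)$ and $b(x)$ have period $1$ in $x$, and:
\begin{equation}\label{eq:periods}
\phi(x+\tau,y)=\e(-y)\phi(x,y),\qquad b(x+\tau)=\e(-\hbar)b(x).
\end{equation}
In particular, the summands of \eqref{eq:r} depend only on $\nu$ modulo $\ell$. We have $\sum_\nu T_\nu\otimes T_\nu^{-1}=\ell P$, and $\Tr T_\nu=0$ for $\nu\neq0$. Hence $\rr(z,c)$ is holomorphic in $c\notin\Lambda$, and:
\begin{equation}\label{eq:r basic}
\rr(z,c)=\frac Pc+O(1)\quad(c\to0),\qquad \Tr_2\rr(z,c)=\phi(c,z/\ell)\,1_W.
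\end{equation}
Every character of $(\BZ/\ell)^2$ acts on the matrices $T_\nu$ as conjugation by one of them. So there are $g_1,g_\tau\in\{T_\nu\}$ such that:
\begin{equation}\label{eq:r periods}
\begin{aligned}
\rr(z,c+1)&=(g_1\otimes1)\,\rr(z,c)\,(g_1\otimes1)^{-1},\\
\rr(z,c+\tau)&=\e(-z/\ell)\,(g_\tau\otimes1)\,\rr(z,c)\,(g_\tau\otimes1)^{-1}.
\end{aligned}
\end{equation}
Moreover, $\rr(z,c)$ commutes with every $T_\nu\otimes T_\nu$.

\begin{defn}
An \emph{alphabet} is a finite set $\CC$ of letters $x$, with contents $c_x\in\BC$ which are distinct modulo $\Lambda$. A \emph{word} is a sequence of distinct letters. Let $\CW_N=\CW_N(\CC)$ be the direct sum of the spaces $\ket\gamma\otimes W^{\otimes N}$ over all words $\gamma$ of length $N$. With $c=c_{\gamma_p}-c_{\gamma_{p+1}}$, put:
\begin{equation}\label{eq:R letters}
\Rc_p(z)\,\ket\gamma\otimes\xi=\theta(\hbar)\,\ket\gamma\otimes\rr_{p,p+1}(z,c)\xi+b(c)\,\ket{s_p\gamma}\otimes P_p\xi.
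\end{equation}
\end{defn}

A product of such operators expands into a sum over configurations in which each letter follows a path. At each vertex two paths either \emph{touch} (the first term of \eqref{eq:R letters}) or \emph{cross} (the second term). All our operators on $\CW_N$ preserve the set of letters of a word. All our operators on $V^{\otimes N}$ preserve the multiplicities of the colours.

\begin{lem}\label{lem:YB}
The product $\Rc_p(-z)\Rc_p(z)$ is a scalar independent of the contents, and:
\[
\Rc_p(z)\Rc_{p+1}(z+z')\Rc_p(z')=\Rc_{p+1}(z')\Rc_p(z+z')\Rc_{p+1}(z).
\]
\end{lem}

This is essentially the computation of \cite{SZ}. We give a proof in Appendix \ref{app:YB}.

Consider lines carrying a sequence $\mathbf z$ of spectral parameters. When the lines in positions $p,p+1$, with parameters $z,z'$, are exchanged, we apply $\Rc_p(z'-z)$. For a rearrangement $\mathbf z'$ of $\mathbf z$, let $\Rc_{\mathbf z'\leftarrow\mathbf z}$ be the resulting product along a \emph{reduced} diagram, that is, one in which any two lines meet at most once. By Lemma \ref{lem:YB} it does not depend on the diagram. Also by Lemma \ref{lem:YB}, $\Rc_{\mathbf z''\leftarrow\mathbf z'}\Rc_{\mathbf z'\leftarrow\mathbf z}$ is a scalar multiple of $\Rc_{\mathbf z''\leftarrow\mathbf z}$. The scalar is $1$ if the combined diagram is reduced.

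\subsection{From letters to colours}\label{sub:colours}
Call an operator $X$ on $\CW_N$ \emph{triangular} if $\bra{\gamma'}X\ket\gamma=0$ whenever there are letters with $c_x-c_y=-\hbar$ such that $x$ is to the left of $y$ in $\gamma$ and to the right of $y$ in $\gamma'$. Triangular operators form an algebra. It contains the projector onto any set of words, and it contains $\Rc_p(z)$ because $b(-\hbar)=0$. In terms of paths:
\begin{equation}\label{eq:no return}
\begin{gathered}
\text{if $c_x-c_y=\pm\hbar$, then $x$ and $y$ cross at most once}\\
\text{in a configuration of nonzero weight.}
\end{gathered}
\end{equation}

Consider the letters $(i,r)$, where $i\in\CI$ and $1\leq r\leq K$ for a large $K$, with contents:
\begin{equation}\label{eq:special}
c_{(i,r)}=\lambda_i+\epsilon_i\hbar\big(r-\tfrac12\big).
\end{equation}
A word is \emph{standard} if, for each $i$, its letters of colour $i$ are $(i,1),(i,2),\dots$ when read from right to left. Standard words of length $N\leq K$ correspond bijectively to $\alpha\in\CI^N$, and then \eqref{eq:special} agrees with \eqref{eq:content}. Let $\st(X)\in\operatorname{End}(V^{\otimes N})$ be the block of $X$ between standard words.

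\begin{lem}\label{lem:st}
We have $\st(\Rc_p(z))=\Rc_p(z;\lambda)$ and $\st(1\otimes X)=1\otimes\st(X)$. If $X$ and $X'$ are triangular, then $\st(XX')=\st(X)\st(X')$.
\end{lem}

\begin{proof}
Exchanging two adjacent letters of a standard word gives a standard word exactly when their colours differ. This proves the first claim. A final segment of a standard word is standard. A rearrangement of this segment keeps the whole word standard exactly when it keeps the segment standard. This proves the second claim.

Suppose that $\bra{\gamma''}X\ket{\gamma'}\bra{\gamma'}X'\ket\gamma\neq0$ with $\gamma,\gamma''$ standard. Two letters $(i,r)$ and $(i,r+1)$ have the same order in $\gamma$ and $\gamma''$. By triangularity they have this order in $\gamma'$ too, so $\gamma'$ is standard.
\end{proof}

In particular, Lemma \ref{lem:YB} holds for the operators \eqref{eq:R}, and we use the notation $\Rc_{\mathbf z'\leftarrow\mathbf z}$ for them as well.

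\subsection{The shuffle product}
Write $z=(z_1,\dots,z_N)$ and $w_p=z_p+\eta$. For $I\subset\{1,\dots,N\}$ let $z_I$ and $w_I$ be the corresponding subsequences. Let $X(z_1,\dots,z_k)$ and $X'(z_1,\dots,z_l)$ be meromorphic families of operators, either on $\CW_k,\CW_l$ or on $V^{\otimes k},V^{\otimes l}$. With $N=k+l$, define:
\begin{equation}\label{eq:shuffle}
X*X'=\sum_{I,J}\Rc_{z\leftarrow(z_J,z_I)}\big(1\otimes X(z_I)\big)\,\Rc_{(z_J,w_I)\leftarrow(w_I,z_J)}\big(1\otimes X'(z_J)\big)\,\Rc_{(z_I,z_J)\leftarrow z}.
\end{equation}
The sum is over $I\sqcup J=\{1,\dots,N\}$ with $|I|=k$. This is the product of \cite{N} and \cite[Section 2.3]{GN}, with the elliptic weights in place of the trigonometric ones.

The product is associative. Indeed, $1\otimes X$ commutes with any $\Rc_p$ acting to the left of the positions of $X$. Using this and the Yang--Baxter equation, both bracketings of $X*X'*X''$ become the sum over $I\sqcup J\sqcup L$ of:
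\begin{multline*}
\Rc_{z\leftarrow(z_L,z_J,z_I)}\big(1\otimes X(z_I)\big)\,\Rc_{(z_L,z_J,w_I)\leftarrow(z_L,w_I,z_J)}\big(1\otimes X'(z_J)\big)\\
\times\Rc_{(z_L,w_I,w_J)\leftarrow(w_I,w_J,z_L)}\big(1\otimes X''(z_L)\big)\,\Rc_{(z_I,z_J,z_L)\leftarrow z}.
\end{multline*}
If $X$ and $X'$ are triangular, so is $X*X'$, and Lemma \ref{lem:st} gives:
\begin{equation}\label{eq:st hom}
\st(X*X')=\st(X)*\st(X').
\end{equation}

\section{The map $\Psi$ for labelled paths}\label{sec:Psi}

\subsection{Products of projectors}
For a set $A$ of $k$ letters, let $\one_A$ be the projector of $\CW_k$ onto the words with letter set $A$. We write $\one_y$ for $\one_{\{y\}}$. Let $B$ be a set of $l$ letters disjoint from $A$. Let $\sigma_{AB}$ be the operator on $\CW_{k+l}$ which applies $\one_A\otimes\one_B$ and then exchanges the two blocks, together with their copies of $W$. Put $b_{AB}=\prod_{x\in A,\,y\in B}b(c_x-c_y)$.

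For any sequences $\mathbf z,\mathbf z'$ of lengths $k,l$ we have:
\begin{equation}\label{eq:frozen}
(1\otimes\one_A)\,\Rc_{(\mathbf z',\mathbf z)\leftarrow(\mathbf z,\mathbf z')}\,(1\otimes\one_B)=b_{AB}\,\sigma_{AB}.
\end{equation}
Indeed, the $k+l$ letters present must be those of $A\sqcup B$, and every letter of $A$ must cross every letter of $B$. There are only $kl$ vertices, so all of them are crossings.

\begin{lem}\label{lem:complete}
With the sum taken as in \eqref{eq:shuffle}:
\[
\sum_{I,J}\Rc_{z\leftarrow(z_J,z_I)}\,\sigma_{AB}\,\Rc_{(z_I,z_J)\leftarrow z}=b_{BA}\,\one_{A\sqcup B}.
\]
\end{lem}

\begin{proof}
Let $M$ and $M_0$ be the images of $\one_{A\sqcup B}$ and $\one_A\otimes\one_B$. Consider the maps:
\[
U_I=(\one_A\otimes\one_B)\Rc_{(z_I,z_J)\leftarrow z}:M\to M_0,\qquad
U'_I=\Rc_{z\leftarrow(z_J,z_I)}\sigma_{AB}:M_0\to M.
\]
The diagram of $U_IU_I'$ is reduced, so \eqref{eq:frozen} gives $U_IU'_I=b_{BA}\sigma_{BA}\sigma_{AB}=b_{BA}$ on $M_0$.

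For $I'\neq I$ with complement $J'$, the map $U_IU'_{I'}$ is a scalar multiple of:
\[
(\one_A\otimes\one_B)\,\Rc_{(z_I,z_J)\leftarrow(z_{J'},z_{I'})}\,\sigma_{AB}.
\]
Choose the reduced diagram which rearranges the lines in three steps:
\[
(J',I')\to(J'\cap I,\,J'\cap J,\,I'\cap I,\,I'\cap J)\to(J'\cap I,\,I'\cap I,\,J'\cap J,\,I'\cap J)\to(I,J).
\]
The first and last steps act within the blocks occupied by $A$ and by $B$. So all $kl$ crossings between $A$ and $B$ must occur in the middle step. That step has only $|I\cap I'|\,|J\cap J'|<kl$ vertices, and hence $U_IU'_{I'}=0$.

Together the $U_I$ form a map $U$ from $M$ to a sum of $\binom{k+l}{k}$ copies of $M_0$, and the $U_I'$ form a map $U'$ in the other direction. The two spaces have the same dimension and $UU'=b_{BA}$. Therefore $U'U=b_{BA}$ if $b_{BA}\neq0$. The general case follows by continuity in the contents.
\end{proof}

\begin{prop}\label{prop:proj}
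For disjoint sets $A$ and $B$:
\begin{equation}\label{eq:proj}
\one_A*\one_B=\prod_{x\in A,\,y\in B}f(c_x-c_y)\cdot\one_{A\sqcup B}.
\end{equation}
All the $\one_A$ commute under $*$, and so do all the $H^{(i)}_r$.
\end{prop}

\begin{proof}
Formula \eqref{eq:proj} follows from \eqref{eq:shuffle}, \eqref{eq:frozen} and Lemma \ref{lem:complete}. Since $f$ is even, the elements $\one_y$ commute. For generic contents each $\one_A$ is a multiple of a product of these elements. So the $\one_A$ commute for generic contents, and by continuity for every alphabet. Finally, $H^{(i)}_r=\st(\one_{\{(i,1),\dots,(i,r)\}})$, and we apply \eqref{eq:st hom}.
\end{proof}

\subsection{Products of partition functions}
Let $\CC\sqcup\CC'$ be an alphabet. We call the elements of $\CC$ \emph{boundary letters} and those of $\CC'$ \emph{seam letters}. Write $\Rc_\square=\Rc_{(z,w)\leftarrow(w,z)}$ for the $N\times N$ square.

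\begin{defn}
For an operator $X$ on $\CW_N(\CC')$, define an operator on $\CW_N(\CC)$ by:
\[
\Psi[X]=\Tr_{\CW_N(\CC')}\big[\Rc_\square\,(1\otimes X)\big].
\]
Here we keep only the block of $\Rc_\square$ from $\CW_N(\CC)\otimes\CW_N(\CC')$ to itself.
\end{defn}

For $\epsilon=\pm1$, the \emph{string} $\Sigma_k^\epsilon(a)$ is a word $x_1\dots x_k$ in seam letters with contents:
\[
c_{x_s}=a-\epsilon\hbar\big(s-\tfrac12\big).
\]
Let $\Gamma$ be a set of strings with no letters in common. We denote by $\one_\Gamma$ the projector onto their shuffles, that is, onto the words which consist of all their letters and keep each string in its order. Put:
\[
\psi_k^\epsilon(a)=\Psi\big[\one_{\{\Sigma^\epsilon_k(a)\}}\big],\qquad\psi^\epsilon_0(a)=1.
\]
The operators $\Psi[\one_\Gamma]$ are triangular, because $\Rc_\square$ is.

The product of $R$-matrices in \eqref{eq:Z} is the square $\Rc_\square$ for the weights \eqref{eq:R} at $\lambda^\mu$. In the trace, the first $N$ positions have the contents \eqref{eq:special}. Among the last $N$ positions, those of colour $i$ have the contents of $\Sigma^{\epsilon_i}_{\mu_i}(\lambda_i)$. So Lemma \ref{lem:st}, applied at $\lambda^\mu$, gives:
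\begin{equation}\label{eq:Z Psi}
Z_\mu=\st\big(\Psi[\one_\Gamma]\big),\qquad\Gamma=\{\Sigma^{\epsilon_i}_{\mu_i}(\lambda_i)\}_{i\in\CI}.
\end{equation}

\begin{prop}\label{prop:mult}
If $\Gamma$ and $\Gamma'$ have no letters in common, then $\Psi[\one_\Gamma]*\Psi[\one_{\Gamma'}]=\Psi[\one_{\Gamma\sqcup\Gamma'}]$.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the letter sets of $\Gamma$ and $\Gamma'$. Both sides are continuous under a small common translation of the contents of $A$, so we may assume $b_{BA}\neq0$. Put $S=\sigma_{AB}(\one_\Gamma\otimes\one_{\Gamma'})=\sigma_{AB}\one_{\Gamma\sqcup\Gamma'}$.

Fix $I,J$ as in \eqref{eq:shuffle}, and consider the following square, which consists of four blocks and is read from top to bottom:
\[
\Rc_{I,J}=\Rc_{(z_J,z_I,w_I,w_J)\leftarrow(w_I,w_J,z_J,z_I)}=
\begin{tikzpicture}[scale=0.65,baseline=-2pt]
\fill[black!15] (0,0)--(1,1)--(2,0)--(1,-1)--cycle;
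\draw (0,2)--(2,0)--(0,-2)--(-2,0)--cycle;
\draw (-1,1)--(1,-1);
\draw (1,1)--(-1,-1);
\node at (-1.9,0.8) {$\scriptstyle w_I$};
\node at (-0.9,1.8) {$\scriptstyle w_J$};
\node at (0.9,1.8) {$\scriptstyle z_J$};
\node at (1.9,0.8) {$\scriptstyle z_I$};
\node at (-1.9,-0.8) {$\scriptstyle z_J$};
\node at (-0.9,-1.8) {$\scriptstyle z_I$};
\node at (0.9,-1.8) {$\scriptstyle w_I$};
\node at (1.9,-0.8) {$\scriptstyle w_J$};
\end{tikzpicture}
\]
In the partial trace of $\Rc_{I,J}(1\otimes S)$, the letters $A$ enter the shaded block on the lines $z_I$, and the letters $B$ leave it on the lines $w_J$. By \eqref{eq:frozen} this block equals $b_{BA}\sigma_{BA}$. The trace therefore closes the top and the bottom block separately:
\begin{multline}\label{eq:four blocks}
\Tr\big[\Rc_{I,J}(1\otimes S)\big]\\
=b_{BA}\big(1\otimes\Psi[\one_\Gamma](z_I)\big)\,\Rc_{(z_J,w_I)\leftarrow(w_I,z_J)}\big(1\otimes\Psi[\one_{\Gamma'}](z_J)\big).
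\end{multline}

Put $L=\Rc_{z\leftarrow(z_J,z_I)}$ and $L'=\Rc_{(z_I,z_J)\leftarrow z}=\Rc_{(w_I,w_J)\leftarrow w}$. Then:
\[
(L\otimes1)\,\Rc_{I,J}\,(L'\otimes1)=(1\otimes L')\,\Rc_\square\,(1\otimes L),
\]
since both sides are reduced diagrams from $(w,z_J,z_I)$ to $(z,w_I,w_J)$. By \eqref{eq:four blocks} and the cyclicity of the trace, the $(I,J)$ term of $\Psi[\one_\Gamma]*\Psi[\one_{\Gamma'}]$ equals:
\[
b_{BA}^{-1}\,\Psi\big[L\,\sigma_{AB}\,\one_{\Gamma\sqcup\Gamma'}\,L'\big].
\]

Two consecutive letters of a string return to their initial order after one turn around the trace, and $\sigma_{AB}$ does not change their order. By \eqref{eq:no return} they never cross in a configuration of nonzero weight. The projector $\one_{\Gamma\sqcup\Gamma'}$ only tests the order of such pairs, so inside $\Psi$ it can be moved to the right of $L'$. It remains to sum over $I,J$ using Lemma \ref{lem:complete}.
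\end{proof}

\subsection{Periods and poles}
We now fix generic spectral parameters and let the contents vary.

\begin{lem}\label{lem:periods}
We have $\psi^\epsilon_k(a+1)=\psi^\epsilon_k(a)$ and $\psi^\epsilon_k(a+\tau)=\e(-k\eta/\ell)\,\psi^\epsilon_k(a)$.
\end{lem}

\begin{proof}
Add $\omega\in\{1,\tau\}$ to all seam contents. Let $G$ act by $g_\omega$ on the copies of $W$ in the positions occupied by seam letters. By \eqref{eq:periods}, \eqref{eq:r periods} and the invariance of $\rr$ under $g_\omega\otimes g_\omega$, each term of \eqref{eq:R letters} is conjugated by $G$ and multiplied by a scalar. The conjugation cancels in the trace. For $\omega=1$ all the scalars are $1$.

Let $\omega=\tau$. A crossing of a seam letter with a boundary letter contributes $\e(-\hbar)$ or $\e(\hbar)$, according as the seam letter moves right or left. These factors cancel, because the seam letters start and finish to the right of the boundary letters. At a touching, each seam letter which passes from a line with parameter $z'$ to a line with parameter $z''$ contributes $\e((z'-z'')/\ell)$. The seam letters enter on the lines $z_p$ and leave on the lines $w_p$. So the product of these factors is $\e(-k\eta/\ell)$.
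\end{proof}

\begin{lem}\label{lem:poles}
Let $\alpha,\beta$ be orderings of a set of $N$ boundary letters, and let $\gamma$ be a word in $N$ seam letters. Regard $M=\bra{\alpha\gamma}\Rc_\square\ket{\beta\gamma}$ as a meromorphic function of all $2N$ contents. Let $c^0$ be a point at which $c_x=c_y$ for a letter $x$ of $\gamma$ and a letter $y$ of $\beta$, while all other pairs of contents are distinct modulo $\Lambda$.
\begin{enumerate}
\item The function $(c_x-c_y)M$ is holomorphic at $c^0$.
\item It vanishes at $c^0$ if $\gamma$ has a letter $x'$ to the left of $x$ with $c^0_{x'}-c^0_x=\pm\hbar$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Delta=c_x-c_y$. For an ordering $\omega$ of the $2N$ letters, let $\omega^*$ be obtained by exchanging $x$ and $y$. Let $\mathcal L$ be the space of vectors $F=\sum_\omega\ket\omega\otimes F_\omega$ such that each $F_\omega$ is holomorphic near $c^0$ and $F_\omega=F_{\omega^*}$ on $\{\Delta=0\}$. We claim that $\Rc_p(z)$ preserves $\mathcal L$.

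If $\{\omega_p,\omega_{p+1}\}\neq\{x,y\}$, the weights which enter $(\Rc_pF)_\omega$ and $(\Rc_pF)_{\omega^*}$ are holomorphic and agree on $\{\Delta=0\}$. If $(\omega_p,\omega_{p+1})=(x,y)$, write $F_\omega-F_{\omega^*}=\Delta F'$ with $F'$ holomorphic. Put $K(\Delta)=\theta(\hbar)\rr_{p,p+1}(z,\Delta)+b(-\Delta)P_p$, which is holomorphic at $0$ by \eqref{eq:r basic}. Then:
\begin{align*}
(\Rc_pF)_\omega&=K(\Delta)F_\omega-\Delta b(-\Delta)P_pF',\\
(\Rc_pF)_{\omega^*}&=K(-\Delta)F_{\omega^*}+\Delta b(\Delta)P_pF'.
\end{align*}
These are holomorphic and agree on $\{\Delta=0\}$, which proves the claim.

Apply the claim to $\Delta\ket{\beta\gamma}\otimes\xi\in\mathcal L$, and put $M^*=\bra{(\alpha\gamma)^*}\Rc_\square\ket{\beta\gamma}$. We find that $\Delta M$ and $\Delta M^*$ are holomorphic at $c^0$ and have the same value there. This proves (1).

For (2), the three letters occur in the order $y,x',x$ in $\beta\gamma$ and in the order $x,x',y$ in $(\alpha\gamma)^*$. By triangularity, $\Delta M^*$ vanishes on the hyperplanes $c_{x'}-c_x=-\hbar$ and $c_y-c_{x'}=-\hbar$. This holds first away from $\{\Delta=0\}$, and then everywhere near $c^0$ by continuity. One of the two hyperplanes passes through $c^0$.
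\end{proof}

\section{The commutative subalgebra}\label{sec:comm}

In this section we write $\phi_k(x)=\phi(x,k\eta/\ell)$.

\subsection{A recursion for generic contents}

\begin{prop}\label{prop:rec}
Suppose that the boundary contents are distinct modulo $\Lambda+\hbar\BZ$. Then for $k\geq1$:
\begin{equation}\label{eq:rec}
\psi^\epsilon_k(a)=-\theta(\hbar)\sum_{y\in\CC}\phi_k\big(a-c_y-\tfrac{\epsilon\hbar}2\big)\ \one_y*\psi^\epsilon_{k-1}\big(c_y-\tfrac{\epsilon\hbar}2\big).
\end{equation}
\end{prop}

\begin{proof}
For $k=1$ the lattice has one vertex, which must be a touching. Thus $\psi^\epsilon_1(a)$ acts on the letter $y$ by $\theta(\hbar)\Tr_2\rr(-\eta,c_y-a+\epsilon\hbar/2)$. By \eqref{eq:r basic} and $\phi(-x,-x')=-\phi(x,x')$, this is \eqref{eq:rec}.

Let $k\geq2$, and write $\Sigma^\epsilon_k(a)=x_1\dots x_k$. A pole of $\psi^\epsilon_k(a)$ can occur only where $c_{x_s}\equiv c_y$ modulo $\Lambda$ for some $s$ and $y$. For a given $a$ there is at most one such pair, and by Lemma \ref{lem:periods} we may assume that $c_{x_s}=c_y$. If $s\geq2$ there is no pole, by Lemma \ref{lem:poles}(2) with $x'=x_{s-1}$. So modulo $\Lambda$ the only possible poles are at $a=c_y+\epsilon\hbar/2$, and they are simple by Lemma \ref{lem:poles}(1).

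To find the residues, cut the string into $x_1$ and $x_2\dots x_k$. Proposition \ref{prop:mult} gives:
\[
\psi_1^\epsilon(a)*\psi^\epsilon_{k-1}(a-\epsilon\hbar)=\psi^\epsilon_k(a)+\Psi[\Pi],
\]
where $\Pi$ projects onto those shuffles in which $x_2$ is to the left of $x_1$. The last term is regular at $a=c_y+\epsilon\hbar/2$, by Lemma \ref{lem:poles}(2) with $x=x_1$ and $x'=x_2$. The factor $\psi^\epsilon_{k-1}(a-\epsilon\hbar)$ is also regular there, since none of its contents coincide. By the case $k=1$, the residue of $\psi^\epsilon_k(a)$ at this point is:
\[
-\theta(\hbar)\,\one_y*\psi^\epsilon_{k-1}\big(c_y-\tfrac{\epsilon\hbar}2\big).
\]

Both sides of \eqref{eq:rec} therefore have the same poles and residues. By Lemma \ref{lem:periods} and \eqref{eq:periods}, their difference is an entire function of $a$ with multipliers $1$ and $\e(-k\eta/\ell)$. Since $k\eta/\ell\notin\Lambda$, all its Fourier coefficients vanish.
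\end{proof}

\subsection{Computing the partition functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Z^{(j)}_k=\st\big(\psi^{\epsilon_j}_k(\lambda_j)\big)$ and $Z^{(j)}(v)=\sum_kZ^{(j)}_kv^k$. By \eqref{eq:Z Psi}, Proposition \ref{prop:mult} and \eqref{eq:st hom}:
\[
Z_\mu=Z^{(1)}_{\mu_1}*\dots*Z^{(n+m)}_{\mu_{n+m}}.
\]
This is \eqref{eq:main1}. It remains to prove \eqref{eq:main2}, since commutativity then follows from Proposition \ref{prop:proj}.

Let $\epsilon=\epsilon_j$. Take the boundary letters $(i,r)$, $1\leq r\leq k$, at first with generic contents. Iterating \eqref{eq:rec} gives:
\begin{multline}\label{eq:iterated}
\psi_k^\epsilon(\lambda_j)=(-\theta(\hbar))^k\sum_{y_1,\dots,y_k\in\CC}\phi_k\big(\lambda_j-c_{y_1}-\tfrac{\epsilon\hbar}2\big)\\
\times\prod_{p=2}^k\phi_{k-p+1}(c_{y_{p-1}}-c_{y_p}-\epsilon\hbar)\cdot\one_{y_1}*\dots*\one_{y_k}.
\end{multline}
Repeated letters are allowed in this sum. Now let the contents tend to the values \eqref{eq:special}. In the limit they remain distinct from each other and from the seam contents. So the left-hand side and the shuffle product itself are continuous. We show that each summand has a limit.

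Cut $y_1,\dots,y_k$ into maximal \emph{runs}, placing $y_{p-1}$ and $y_p$ in the same run when $c_{y_{p-1}}-c_{y_p}$ tends to $\epsilon\hbar$. The factors $\phi$ which join two different runs have finite limits. So does the first factor, since its argument tends to $-\epsilon r\hbar$ if $y_1=(j,r)$, and involves $\lambda_j-\lambda_i$ if $y_1$ has colour $i\neq j$.

The letters of a run $y'_1,\dots,y'_r$ form a set $A=\{(i,r_0+1),\dots,(i,r_0+r)\}$. By \eqref{eq:proj}:
\[
\one_{y'_1}*\dots*\one_{y'_r}=\prod_{p<p'}f(c_{y'_p}-c_{y'_{p'}})\cdot\one_A.
\]
Each of the $r-1$ factors $\phi$ inside the run acquires a simple pole with residue $1$. It is cancelled by the zero of the corresponding factor $f$ at $\epsilon\hbar$. We have $f'(\epsilon\hbar)=\epsilon\theta(2\hbar)/\theta(\hbar)^2$, so a telescoping product shows that the run contributes $\one_A$ times:
\begin{equation}\label{eq:run}
(-\theta(\hbar))^r f'(\epsilon\hbar)^{r-1}\prod_{p=2}^{r-1}f(p\hbar)^{r-p}=(-\epsilon)^r\theta(\epsilon r\hbar).
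\end{equation}

Finally, apply $\st$ to the limit and use \eqref{eq:st hom}. We have $\st(\one_A)=H^{(i)}_r$ if $r_0=0$, and $\st(\one_A)=0$ otherwise. If $r_0=0$, the mean content of the run is $\lambda_i+\epsilon_ir\hbar/2$. Its first and last contents are therefore $a^+_{i,r}-\epsilon\hbar/2$ and $a^-_{i,r}+\epsilon\hbar/2$, where:
\begin{equation}\label{eq:a}
a^\pm_{i,r}=\lambda_i+\tfrac12(\epsilon_i\pm\epsilon)r\hbar.
\end{equation}
Note that:
\begin{equation}\label{eq:a diff}
a^-_{i,r'}-a^+_{i,r}=\begin{cases}-\epsilon r\hbar&\text{if }\epsilon_i=\epsilon,\\-\epsilon r'\hbar&\text{if }\epsilon_i=-\epsilon.\end{cases}
\end{equation}
This is nonzero, so two such runs placed side by side never merge. The surviving summands thus correspond bijectively to the sequences $(i_1,r_1),\dots,(i_d,r_d)$ with $r_1+\dots+r_d=k$. The factor at the start of the $s$-th run is $\phi_{k_s}(a^-_{s-1}-a^+_s)$. Together with \eqref{eq:run}, this gives \eqref{eq:main2}.
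\end{proof}

\subsection{Partition functions as generators}
Formula \eqref{eq:main2} can be inverted.

\begin{cor}
The $Z^{(j)}_k$ generate the same commutative $\BC$-algebra as the $H^{(i)}_k$.
\end{cor}

\begin{proof}
Put $x_j=\lambda_j-\epsilon_jk\hbar/2$ and $x'_i=\lambda_i+\epsilon_ik\hbar/2$. Modulo products of the $H^{(i)}_r$ with $r<k$, formula \eqref{eq:main2} reads:
\[
Z^{(j)}_k\equiv(-\epsilon_j)^k\theta(\epsilon_jk\hbar)\sum_i\phi_k(x_j-x'_i)H^{(i)}_k.
\]
The Frobenius determinant formula gives:
\[
\det\big(\phi_k(x_j-x'_i)\big)=\frac{\theta\big(k\eta/\ell-k(n-m)\hbar\big)}{\theta(k\eta/\ell)}\cdot
\frac{\prod_{i<j}\theta(x_i-x_j)\theta(x'_j-x'_i)}{\prod_{i,j}\theta(x_j-x'_i)}\neq0.
\]
The claim follows by induction on $k$.
\end{proof}

\section{The trigonometric limit}\label{sec:trig}

\subsection{The exponential formula}
Let $\ell=1$. As $\operatorname{Im}\tau\to\infty$ we have $\theta(x)\to\sin(\pi x)/\pi$, so for $r\in\BZ$:
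\begin{equation}\label{eq:limit}
\theta(r\hbar)\phi(x,x')\to(t^{r/2}-t^{-r/2})\Big(\frac{\e(x)}{\e(x)-1}+\frac1{\e(x')-1}\Big).
\end{equation}
Next let $\e(\lambda_i-\lambda_j)\to\infty$ for $i<j$, and write $z_p$ in place of $\e(z_p)$. The weights \eqref{eq:R} tend to \eqref{eq:Rtrig}, except that the coefficient of $\ket{ji}$ in $\Rc\ket{ij}$ is $t^{1/2}$ for $i<j$ and $t^{-1/2}$ for $i>j$.

This discrepancy is removed by conjugating with $\ket\alpha\mapsto t^{\inv(\alpha)/2}\ket\alpha$, where $\inv$ counts inversions. The number $\inv(\alpha\alpha')-\inv(\alpha)-\inv(\alpha')$ depends only on the colour multiplicities of $\alpha$ and $\alpha'$. So the conjugation is compatible with \eqref{eq:Z} and \eqref{eq:shuffle}, and it fixes $H^{(i)}_r$. Hence the limit of Theorem \ref{thm:main} holds for the weights \eqref{eq:Rtrig}.

From now on we omit the sign $*$. Put $h_i(v)=\sum_{r\geq0}(-v)^rH^{(i)}_r$. Since $q^k\neq1$, there are unique elements $S_k^{(i)}$, $0\leq i\leq n+m$, of the commutative algebra generated by the $H^{(i)}_r$ such that:
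\begin{equation}\label{eq:Q}
Q_{i-1}=h_iQ_i,\qquad Q_0(v)=Q_{n+m}(qv),\qquad\text{where }Q_i(v)=\exp\Big(-\sum_{k\geq1}\frac{v^k}kS^{(i)}_k\Big).
\end{equation}
For $k=1$ the solution is the one given in \eqref{eq:Srec}.

\begin{prop}\label{prop:trig}
In the limit, $Z^{(j)}(v)=Q_j(\epsilon_jt^{\epsilon_j/2}v)\big/Q_{j-1}(\epsilon_jt^{-\epsilon_j/2}v)$.
\end{prop}

\begin{proof}
Fix $\epsilon=\pm1$, put $\ts^{1/2}=t^{\epsilon/2}$, and use the notation \eqref{eq:a}. Let $F_{i,r}(v)$ be the limit of the right-hand side of \eqref{eq:main2}, with $\epsilon_j$, $v$ and $a^-_0$ replaced by $\epsilon$, $\epsilon v$ and $a^-_{i,r}$. If $\epsilon_i=\epsilon$, then $F_{i,r}(v)=Z^{(i)}(\epsilon v)$. Put:
\[
\Phi_{i,r}=(\ts^{r/2}-\ts^{-r/2})(-v)^rH^{(i)}_rF_{i,r},\qquad\Phi_i=\sum_{r\geq1}\Phi_{i,r}.
\]
Split off the factor $s=1$ in \eqref{eq:main2}, and use \eqref{eq:limit} and \eqref{eq:a diff}. For $k\geq1$ we obtain:
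\begin{equation}\label{eq:F rec}
[v^k]F_{j,r'}=[v^k]\Big(\frac1{q^k-1}\sum_i\Phi_i+\sum_{i>j}\Phi_i+\Theta_{j,r'}\Big),
\end{equation}
where $\Theta_{j,r'}=\sum_r\Phi_{j,r}/(1-\ts^r)$ if $\epsilon_j=\epsilon$, and $\Theta_{j,r'}=\Phi_j/(1-\ts^{r'})$ if $\epsilon_j=-\epsilon$. These equations have a unique solution with all constant terms equal to $1$.

Put $Q_i^\pm=Q_i(\ts^{\pm1/2}v)$ and $G_i=Q_i^+/Q_i^-$. We claim that the solution is:
\[
F_{i,r}=\frac{Q^+_i}{Q^-_{i-1}}\quad\text{if }\epsilon_i=\epsilon,\qquad
F_{i,r}=G_i+\frac{G_{i-1}-G_i}{1-\ts^r}\quad\text{if }\epsilon_i=-\epsilon.
\]
Substitute these series and use $h_i(\ts^{\pm1/2}v)=Q^\pm_{i-1}/Q^\pm_i$. If $\epsilon_i=\epsilon$, then:
\begin{align*}
\Phi_i&=\Big(\frac{Q^+_{i-1}}{Q^+_i}-\frac{Q^-_{i-1}}{Q^-_i}\Big)\frac{Q^+_i}{Q^-_{i-1}}=G_{i-1}-G_i,\\
\Theta_{i,r'}&=\Big(1-\frac{Q^-_{i-1}}{Q^-_i}\Big)\frac{Q^+_i}{Q^-_{i-1}}=F_{i,r'}-G_i.
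\end{align*}
If $\epsilon_i=-\epsilon$, then $(\ts^{r/2}-\ts^{-r/2})F_{i,r}=\ts^{r/2}G_i-\ts^{-r/2}G_{i-1}$, so:
\[
\Phi_i=\Big(\frac{Q^+_{i-1}}{Q^+_i}-1\Big)G_i-\Big(\frac{Q^-_{i-1}}{Q^-_i}-1\Big)G_{i-1}=G_{i-1}-G_i,
\]
and again $\Theta_{i,r'}=F_{i,r'}-G_i$. Since $G_0(v)=G_{n+m}(qv)$, the first two terms on the right of \eqref{eq:F rec} add up to $[v^k]G_j$. So \eqref{eq:F rec} holds.
\end{proof}

Proposition \ref{prop:trig} and \eqref{eq:main1} give $Z(v)=\prod_jQ_j(t^{\epsilon_j}y_jv)/Q_{j-1}(y_jv)$, which is \eqref{eq:Zexp}.

\subsection{The recursion for $S^{(i)}_k$}
In \cite{GN} the recursion \eqref{eq:Srec} is deduced from the isomorphism with the quantum toroidal algebra. Labelled paths reduce it to an identity in degree two. As observed in \cite{GN}, the map $\partial X=(z_1+\dots+z_k)X(z_1,\dots,z_k)$ is a derivation of the shuffle product.

\begin{lem}\label{lem:dh}
We have $\partial h_i=v\big(h_i\cdot\partial S^{(i)}_1-\partial S^{(i-1)}_1\cdot h_i\big)$.
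\end{lem}

\begin{proof}
Consider words in distinct letters from $\{1,\dots,M\}$, with the weights given by the second formula of \eqref{eq:Rtrig}. This is the limit of the labelled model, conjugated as above, so \eqref{eq:proj} becomes $\one_A\one_B=\one_{A\sqcup B}$. For $0\leq y\leq M$ put $D_y=\frac{-z_1}{1-q}\sum_xq^{\delta_{x>y}}\one_x$. For $y\geq1$ we have:
\begin{equation}\label{eq:degree two}
D_{y-1}-D_y=\partial\one_y,\qquad D_{y-1}*\one_y=\one_y*D_y.
\end{equation}
The first identity is clear, and the second is checked in Appendix \ref{app:two}. Together they say that:
\[
\partial(1-v\one_y)=v\big((1-v\one_y)D_y-D_{y-1}(1-v\one_y)\big).
\]

Fix $K$, take $M=(n+m)K$, and give colour $i$ to the letters of $C_i=\{(i-1)K+1,\dots,iK\}$. Put:
\[
\tilde h_i=\prod_{y\in C_i}(1-v\one_y)=\sum_{A\subset C_i}(-v)^{|A|}\one_A.
\]
The Leibniz rule gives a telescoping sum, so $\partial\tilde h_i=v(\tilde h_iD_{iK}-D_{(i-1)K}\tilde h_i)$.

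It remains to merge letters into colours, a standard device for coloured vertex models (see \cite{ABW}). Let $\pi$ send a word $\gamma$ to its sequence of colours, multiplied by $\prod_i(\epsilon_it^{-\epsilon_i/2})^{\inv_i(\gamma)}$. Here $\inv_i$ counts the inversions among letters of $C_i$. The map $\pi$ intertwines the operators $\Rc_p(z)$. For two letters of different colours this is immediate. For two letters of colour $i$ it is the identity:
\[
\chi+\frac{\kappa z}{1-z}=\chi^{-1}+\frac{\kappa}{1-z}=\epsilon_i\frac{t^{-\epsilon_i/2}-zt^{\epsilon_i/2}}{1-z},\qquad\chi=\epsilon_it^{-\epsilon_i/2}.
\]
The coefficients of $\tilde h_i$ and the operator $D_{iK}$ are diagonal, and their entries depend only on colours. So $\pi$ intertwines them with the coefficients of $h_i$ and with $\partial S_1^{(i)}$, in any positions. Since $\pi$ is onto in degrees at most $K$, the lemma holds in those degrees, and $K$ is arbitrary.
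\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trig}]
Only the recursion in \eqref{eq:Srec} remains. Put $\xi_i=\partial Q_i\cdot Q_i^{-1}+v\,\partial S^{(i)}_1$. By \eqref{eq:Q} and Lemma \ref{lem:dh}:
\[
\xi_{i-1}=h_i\xi_ih_i^{-1},\qquad\xi_0(v)=\xi_{n+m}(qv).
\]
The first equation shows that all $\xi_i$ have the same lowest term. If this term had degree $k\geq1$, the second equation would force $q^k=1$. There is no constant term, so $\xi_i=0$.

Adjoin an element $p$ with $[X,p]=\partial X$ for all $X$. Then $\xi_i=0$ says that $Q_ipQ_i^{-1}=p-v[S^{(i)}_1,p]$, that is:
\[
\exp\Big(-\sum_{k\geq1}\frac{v^k}k\ad S^{(i)}_k\Big)p=\big(1-v\ad S^{(i)}_1\big)p.
\]
The operators $\ad S^{(i)}_k$ commute, so this identity holds on the whole module which they generate from $p$. Taking logarithms gives $\ad S^{(i)}_k=(\ad S^{(i)}_1)^k$ on that module. Therefore:
\[
\partial S^{(i)}_k=[S^{(i)}_k,p]=\big[S^{(i)}_{k-1},[S^{(i)}_1,p]\big]=\big[S^{(i)}_{k-1},z_1S^{(i)}_1\big].\qedhere
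\]
\end{proof}

\appendix

\section{The Yang--Baxter equation}\label{app:YB}

We prove Lemma \ref{lem:YB}. We need three known identities (see \cite{P,SZ}), and we include their derivation for an arbitrary $\zeta$. For some scalar function $\varkappa(z)$:
\begin{gather}
\rr_{21}(-z,-c)=-\rr_{12}(z,c),\qquad \rr_{12}(z,c)\,\rr_{21}(z,-c)=\varkappa(z)-\wp(c),\label{eq:skew}\\
\rr_{12}(z,c)\,\rr_{23}(z',c')=\rr_{13}(z',c+c')\,\rr_{12}(z-z',c)+\rr_{23}(z'-z,c')\,\rr_{13}(z,c+c').\label{eq:AYBE}
\end{gather}

The first identity follows from the substitution $\nu\mapsto-\nu$. For the second, write $\rr=P/c+\rr_0+O(c)$. The product is $(P/c+\rr_0)(-P/c+P\rr_0P)+O(1)=-c^{-2}+O(1)$. After adding $\wp(c)$, it is holomorphic at $0$. By the first identity and \eqref{eq:r periods}, a shift of $c$ by $1$ or $\tau$ conjugates it by $g_1\otimes1$ or $g_\tau\otimes1$. It is therefore entire and bounded, hence constant in $c$. It is a combination of the $T_\nu\otimes T_\nu^{-1}$ which is invariant under both conjugations, hence a scalar.

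For \eqref{eq:AYBE}, compare the coefficients of $T_\nu\otimes T_\nu^{-1}T_{\nu'}\otimes T_{\nu'}^{-1}$. The exponential factors agree, and what remains is Fay's identity:
\[
\phi(c,x)\phi(c',x')=\phi(c+c',x')\phi(c,x-x')+\phi(c',x'-x)\phi(c+c',x).
\]

Now divide $\Rc_p$ by $\theta(\hbar)$, and attach the copies of $W$ to the letters instead of the positions. For letters $1,2,3$ put $c_{ij}=c_i-c_j$, $r_{ij}(z)=\rr_{ij}(z,c_{ij})$ and $\beta_{ij}=\phi(\hbar,c_{ij})$. Then:
\[
\Rc(z)\ket{ij}=r_{ij}(z)\ket{ij}+\beta_{ij}\ket{ji},\qquad r_{ji}(-z)=-r_{ij}(z),\qquad\beta_{ij}\beta_{ji}=\wp(\hbar)-\wp(c_{ij}).
\]
Together with \eqref{eq:skew}, this gives $\Rc(-z)\Rc(z)=\wp(\hbar)-\varkappa(z)$.

Apply $\Rc_1(u)\Rc_2(u+v)\Rc_1(v)$ and $\Rc_2(v)\Rc_1(u+v)\Rc_2(u)$ to $\ket{123}$. The coefficients of $\ket{231}$, $\ket{312}$ and $\ket{321}$ are visibly equal. Equality of the coefficients of $\ket{132}$ and $\ket{213}$ amounts to:
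\begin{align}
r_{12}(u+v)r_{23}(u)&=r_{13}(u)r_{12}(v)-r_{32}(v)r_{13}(u+v),\notag\\
r_{23}(u+v)r_{12}(v)&=r_{13}(v)r_{23}(u)-r_{21}(u)r_{13}(u+v).\label{eq:A2}
\end{align}
The first equation is \eqref{eq:AYBE}. The second is \eqref{eq:AYBE} with the indices $1$ and $3$ exchanged and $(z,z')=(-u-v,-v)$. Equality of the coefficients of $\ket{123}$ amounts to:
\[
r_{12}(u)r_{23}(u+v)r_{12}(v)-r_{23}(v)r_{12}(u+v)r_{23}(u)=\big(\wp(c_{12})-\wp(c_{23})\big)r_{13}(u+v).
\]
To check this, use \eqref{eq:A2} at $(u,v)$ and at $(-u,u+v)$, together with \eqref{eq:skew}:
\begin{align*}
r_{12}(u)r_{23}(u+v)r_{12}(v)&=r_{12}(u)r_{13}(v)r_{23}(u)-\big(\varkappa(u)-\wp(c_{12})\big)r_{13}(u+v),\\
r_{23}(v)r_{12}(u+v)r_{23}(u)&=r_{12}(u)r_{13}(v)r_{23}(u)-\big(\varkappa(u)-\wp(c_{23})\big)r_{13}(u+v).
\end{align*}
Subtracting completes the proof.

\section{An identity in degree two}\label{app:two}

We check the second identity of \eqref{eq:degree two}. Both sides vanish on words which do not contain $y$. Fix $x\neq y$ and use the basis $\ket{xy},\ket{yx}$. Put $\sigma=q^{\delta_{x>y}}$ and $\rho(u)=\kappa u^{\delta_{x<y}}/(1-u)$. Then:
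\[
\Rc(u)=\begin{pmatrix}\rho(u)&1\\1&-\rho(1/u)\end{pmatrix},\qquad 1\otimes\one_y=\diag(1,0).
\]
Up to the factor $-z/(1-q)$, the operators $1\otimes D_{y-1}(z)$ and $1\otimes D_y(z)$ are $\diag(q,\sigma)$ and $\diag(1,\sigma)$. With $u=z_1/z_2$, the product \eqref{eq:shuffle} reads:
\begin{align*}
X*X'={}&\Rc(u)\big(1\otimes X(z_1)\big)\Rc\big(\tfrac1{qu}\big)\big(1\otimes X'(z_2)\big)\\
&+\big(1\otimes X(z_2)\big)\Rc\big(\tfrac uq\big)\big(1\otimes X'(z_1)\big)\Rc\big(\tfrac1u\big).
\end{align*}
Abbreviate $\rho=\rho(u)$, $\bar\rho=\rho(1/u)$, $\rho_1=\rho(1/(qu))$ and $\rho_2=\rho(u/q)$. After division by $-z_2/(1-q)$, the products $D_{y-1}*\one_y$ and $\one_y*D_y$ become:
\[
\begin{pmatrix}qu\rho\rho_1+q\bar\rho\rho_2+u\sigma&q\rho_2\\qu\rho_1+\sigma(1-u)\bar\rho&\sigma\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\rho\rho_1+u\bar\rho\rho_2+u\sigma&u\rho_2+\sigma(1-u)\rho\\\rho_1&\sigma\end{pmatrix}.
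\]
These matrices are equal, because both for $x<y$ and for $x>y$ we have:
\[
(1-qu)\rho_1=\sigma(1-u)\bar\rho,\qquad(q-u)\rho_2=\sigma(1-u)\rho.
\]

\end{document}
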